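# A short proof that bounded Müller context-free languages are Büchi context-free

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ésik and Okawa proved that a Müller context-free language of scattered words is Büchi context-free iff the Hausdorff ranks of its words are bounded by an integer. We give a short proof of both implications, using only the definitions and König's lemma. Both follow from one lemma, which reads the rank of the frontier of a tree off its infinite paths. The argument applies to an arbitrary grammar, without any normal form, and shows that the words of rank at most $n$ in any Müller context-free language form a Büchi context-free language. The grammar we construct also yields the operational characterizations of Ésik and Okawa.

## 1 Introduction

A countable word is a countable linear ordering whose points carry letters. Such words arise as frontiers of infinite trees [3], so a context-free grammar can generate them once we specify which infinite derivation trees are allowed. Ésik and Iván did this by imposing a Büchi condition [4] or a Müller condition [5] on the infinite paths. The resulting languages are called BCFLs and MCFLs; see [8] for a survey.

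By [4], the ranks of the words in a BCFL of scattered words have a finite bound. Ésik and Okawa [7, Corollary 4.3] proved that this property characterizes the BCFLs among the MCFLs of scattered words. Their proof starts from the result of [5] that a bounded MCFL has a "non-reproductive" grammar. They split this grammar into strong components, extract linear grammars, and convert these by the equivalence of Müller and Büchi automata. They then reassemble the language by induction on the height of the components, using closure under substitution. The converse is quoted from [4].

In this paper we prove both implications without any of these results. The only tool is Lemma 3.1: a frontier has rank at most $k$ iff almost all subtrees hanging off each infinite path have frontiers of rank less than $k$. For one implication, we attach a rank bound to each symbol and write down the Büchi grammar directly. For the other, we count the designated nonterminals that occur in a tree. Giving the empty word rank $-1$ removes the need to preprocess the grammar.

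The ingredients have precedents. The closest is the work of Ésik and Iván [6] on expressions for MCFLs. They use the fact that, when every vertex has a leaf below it, the vertices of maximal rank lie on finitely many paths. Lemma 3.1 is a two-way variant of this fact, and our spines correspond to their central paths. We need neither their normal form nor their well-founded order on trees. Along a single path we use the classical method of guessing a Müller set and checking its members in cyclic order, cf. [11]. The pumping step in Theorem 4.2 is the usual way to produce a dense frontier, cf. [1, 4].

Related results for tree automata appear in [2, 10]. In particular, Lehtinen and Lhote [10] show that Büchi acceptance suffices on trees of finitely bounded Cantor–Bendixson rank. Their hypothesis concerns the shape of the tree, whereas ours concerns only its frontier.

The proof of the characterization occupies Sections 3 and 4. Sections 5 and 6 are not needed for it. They derive the other structural theorems of [7].

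## 2 Basic notions

### 2.1 Words and rank

Fix a finite alphabet $A$. A *word* is a finite or countable linear ordering labeled in $A$, taken up to isomorphism, and a *language* is a set of words. The empty word is $\epsilon$. The *product* of a linearly ordered family of words is their concatenation in that order. A word is *scattered* if the ordering of the rationals does not embed in it [12].

Let $W_{-1}=\{\epsilon\}$ and $W_0=A^*$. For $k\ge1$, let $W_k$ consist of the finite products of words of the form
$$u_0u_1u_2\cdots\quad\text{or}\quad\cdots u_2u_1u_0,\qquad u_i\in W_{k-1}.$$
For $k\geq 0$, these are by definition the scattered words of *rank* at most $k$, in the version of the Hausdorff rank used in [7, 9]. A language is *bounded* if it is included in some $W_n$.

Clearly $W_{k-1}\subseteq W_k$, and each $W_k$ is closed under finite products. By induction on $k$, it is also closed under deleting any set of positions.

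### 2.2 Grammars and trees

Let $(N,A,R,S)$ be a context-free grammar with nonterminals $N$, rules $R$ and start symbol $S$. By a *tree* we mean a finite or infinite derivation tree whose leaves are all labeled in $A\cup\{\epsilon\}$. Thus the children of a vertex labeled $X\in N$ spell the right side of a rule for $X$, a single child labeled $\epsilon$ representing $X\to\epsilon$. The *frontier* $\mathrm{fr}(t)$ is the word formed by the leaves labeled in $A$, ordered from left to right. A *subtree* consists of a vertex and all its descendants.

Paths go downward and may start at any vertex. A *Büchi context-free grammar* (BCFG) has a set of *designated* nonterminals, and accepts an infinite path if designated labels occur on it infinitely often. A *Müller context-free grammar* (MCFG) has a family $\mathcal F$ of nonempty subsets of $N$, and accepts an infinite path if the set of labels occurring on it infinitely often belongs to $\mathcal F$.

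A tree is *proper* if all its infinite paths are accepted. Acceptance depends only on the tail of a path. Hence subtrees of a proper tree are proper, and a proper tree remains proper when a subtree is replaced by a proper tree with the same root label.

For $X\in N\cup A$, let $L(X)$ be the set of frontiers of proper trees with root label $X$. The grammar $G$ generates $L(G)=L(S)$, which is called a BCFL or an MCFL according to the type of $G$. Every BCFL is an MCFL: let $\mathcal F$ consist of the sets that contain a designated nonterminal.

To *cut* a tree at a set $V$ of vertices is to delete all proper descendants of the vertices in $V$. By König's lemma, the result is finite if every infinite path meets $V$.

## 3 Rank and infinite paths

In this section we prove the lemma on which both implications rest. The *side trees* of an infinite path $x_0,x_1,\ldots$ are the subtrees rooted at the children of $x_i$ other than $x_{i+1}$, for $i\ge0$. The subtree at $x_0$ has frontier
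$$(u_0u_1\cdots)(\cdots v_1v_0),\tag{1}$$
where $u_i$ and $v_i$ are the finite products of the frontiers of the side trees attached to $x_i$ on the left and on the right. "Almost all" means all but finitely many.

**Lemma 3.1** *Let $t$ be a tree and $k\ge0$. Then $\mathrm{fr}(t)\in W_k$ iff, for every infinite path of $t$, almost all its side trees have frontier in $W_{k-1}$.*

*Proof.* Suppose $\mathrm{fr}(t)\in W_k$. The side trees of a path occupy pairwise disjoint intervals of $\mathrm{fr}(t)$. If $k=0$, almost all of these are empty. If $k\ge1$, write $\mathrm{fr}(t)=w_1\cdots w_m$, where each $w_j$ is a one-way infinite product of blocks from $W_{k-1}$. An interval that meets only finitely many blocks is in $W_{k-1}$. An interval that meets infinitely many blocks of $w_j$ contains almost all blocks of $w_j$, so two disjoint intervals cannot do this for the same $j$. Thus there are at most $m$ exceptions.

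Conversely, let $V$ be the set of starting vertices of infinite paths all of whose side trees have frontier in $W_{k-1}$. By (1), the subtree at any vertex of $V$ has frontier in $W_k$. (For $k=0$ this frontier is empty.) By assumption every infinite path meets $V$, so cutting $t$ at $V$ leaves a finite tree. Hence $\mathrm{fr}(t)$ is a finite product of words in $W_k$. $\square$

## 4 Languages of bounded rank

We first pass from Müller grammars to Büchi grammars. The given language need not consist of scattered words.

**Theorem 4.1** *If $L$ is an MCFL and $n\ge0$, then $L\cap W_n$ is a BCFL.*

*Proof.* Let $G=(N,A,R,S,\mathcal F)$ generate $L$, and arrange each $F\in\mathcal F$ in a cycle. We define a BCFG $G'$ with two kinds of nonterminals:

- *plain* symbols $X_k$, where $X\in N\cup A$ and $-1\le k\le n$;
- *bracketed* symbols $[X,F,Z]_k$, where $X,Z\in F\in\mathcal F$ and $0\le k\le n$.

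We call $k$ the *level*. In a bracketed symbol, $F$ is the set guessed for the current path, and $Z$ is the member of $F$ that we are waiting to see. The start symbol is $S_n$, and the designated symbols are those of the form $[X,F,X]_k$.

For $p\in(N\cup A)^*$, let $p_k$ be $p$ with the subscript $k$ on every symbol. The rules, for $0\le k\le n$, are:

$$\begin{array}{lll}
\text{(a)}& a_k\to a,\qquad X_{-1}\to\epsilon & \text{for } a\in A,\text{ and for } X \text{ with }\epsilon\in L(X);\\[2pt]
\text{(b)}& X_k\to p_k & \text{for } X\to p\text{ in }R;\\[2pt]
\text{(c)}& X_k\to[X,F,X]_k & \text{for } X\in F\in\mathcal F;\\[2pt]
\text{(d)}& [X,F,Z]_k\to p_{k-1}\,[Y,F,Z']_k\,q_{k-1} & \text{for } X\to pYq\text{ in }R\text{ with }Y\in F.
\end{array}$$

In (d), $Z'$ is the successor of $Z$ in the cycle $F$ if $X=Z$, and $Z'=Z$ otherwise. Write $L'(Y)$ for the language generated in $G'$ from a nonterminal $Y$.

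Along an infinite path of bracketed vertices, $F$ and $k$ are constant. If the path is accepted, the third component goes round $F$ forever, so $[Z,F,Z]_k$ occurs infinitely often for every $Z\in F$. Otherwise the third component stops at some $Z$, which never again occurs as a first component. Therefore:

$(*)$ *An infinite bracketed path is accepted iff the set of first components occurring on it infinitely often is $F$.*

*Proof that $L(G')\subseteq L\cap W_n$.* Let $t'$ be a proper tree of $G'$. Along a path the level never increases, and it drops whenever a bracketed vertex is followed by a plain one. Since designated symbols are bracketed, every infinite path of $t'$ is bracketed from some point on. From that point on, the roots of its side trees have lower level than the root of $t'$. By Lemma 3.1 and induction on $k$, starting from $k=-1$, it follows that $\mathrm{fr}(t')\in W_k$ whenever the root of $t'$ has level $k$.

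Now let the root be $S_n$. Relabel $X_k$ and $[X,F,Z]_k$ by $X$, and contract the edges produced by (c) and by $a_k\to a$. Replace each use of $X_{-1}\to\epsilon$ by a proper tree of $G$ with root $X$ and empty frontier. We obtain a tree of $G$ with root $S$ and frontier $\mathrm{fr}(t')$. Each of its infinite paths either enters an inserted tree or has a tail coming from an accepted bracketed path. By $(*)$, the tree is proper.

*Proof that $L\cap W_n\subseteq L(G')$.* We show by induction on $k$ that $L(X)\cap W_k\subseteq L'(X_k)$ for all $X\in N\cup A$. The rules (a) cover the cases $k=-1$ and $X\in A$. Let $k\ge0$, and let $t$ be a proper tree of $G$ with root $X\in N$ and frontier in $W_k$.

Call an infinite path of $t$ a *spine* if each of its labels occurs on it infinitely often and all its side trees have frontier in $W_{k-1}$. Suppose a spine starts at a vertex $y$ labeled $Y$. Its set of labels $F$ belongs to $\mathcal F$. Starting from $Y_k$, apply (c) with this $F$, follow the spine using (d), and derive the frontiers of the side trees by the induction hypothesis. The resulting tree is proper by $(*)$. So the frontier of the subtree at $y$ is in $L'(Y_k)$.

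By Lemma 3.1, every infinite path of $t$ has a tail that is a spine. Cutting $t$ at the starting vertices of spines therefore leaves a finite tree. Copy this tree at level $k$ using (a) and (b), and attach the trees just constructed. This shows $\mathrm{fr}(t)\in L'(X_k)$. $\square$

We turn to the converse. The existence of a bound was first proved in [4].

**Theorem 4.2** *If a BCFG $G$ with $d$ designated nonterminals generates only scattered words, then $L(G)\subseteq W_d$.*

*Proof.* Fix a proper tree $T$ with root $S$.

*Claim.* If a subtree $t$ of $T$ has a designated root label $X$ and a nonempty frontier, then of any two vertices of $t$ labeled $X$, one is an ancestor of the other.

Suppose instead that $x$ and $y$ are incomparable vertices of $t$ labeled $X$, with $x$ on the left. Write $t(t_1,t_2)$ for $t$ with the subtrees at $x$ and $y$ replaced by $t_1$ and $t_2$. Let $s$ be the tree obtained by unfolding the equation
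$$s=t(s,\,t(t,s)).$$
An infinite path of $s$ either eventually stays in one copy of $t$, or passes through the roots of infinitely many copies, all labeled $X$. So $s$ is proper.

The frontier $w$ of $s$ satisfies $w=v_1wv_2wv_3$, where $v_2$ contains $\mathrm{fr}(t)$ and is thus nonempty. Assign $1/2$ to a position of $v_2$. Do the same inside the two copies of $w$ with $1/4$ and $3/4$, and so on. This embeds the dyadic rationals of $(0,1)$ in $w$. Replacing $t$ by $s$ in $T$ then gives a word of $L(G)$ that is not scattered, a contradiction. This proves the claim.

We now show by induction on $k\ge0$ that a subtree of $T$ containing at most $k$ distinct designated labels has frontier in $W_k$. Consider any infinite path of this subtree. It contains a vertex $x$ with a designated label $X$; in particular, there is no such path when $k=0$. If the subtree at $x$ has empty frontier, so do all side trees from $x$ on. Otherwise, by the claim, at most one of these side trees contains $X$, and the others have frontier in $W_{k-1}$ by the induction hypothesis. Lemma 3.1 completes the induction. Taking $k=d$ gives $\mathrm{fr}(T)\in W_d$. $\square$

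**Corollary 4.3** (Ésik and Okawa [7]) *A language of scattered words is a BCFL iff it is a bounded MCFL.*

*Proof.* A BCFL of scattered words is an MCFL, and it is bounded by Theorem 4.2. An MCFL $L\subseteq W_n$ equals $L\cap W_n$, which is a BCFL by Theorem 4.1. $\square$

## 5 Operational characterizations

In this section we read Theorems 5.3 and 5.5 of [7] off the grammar $G'$.

To *substitute* languages $L_b$ into a language $K$ of finite words is to form the union of the products $L_{b_1}\cdots L_{b_m}$ over all $b_1\cdots b_m\in K$. Pairs of words are multiplied by $(u,v)(u',v')=(uu',v'v)$, which gives a product and a star on sets of pairs. For a set $U$ of pairs, $U^\omega$ is the set of words (1) with all $(u_i,v_i)\in U$. For a language $K$, put $K^\omega=(K\times\{\epsilon\})^\omega$.

A finite automaton whose transitions are labeled by sets $K\times K'$ defines a set of pairs: the union, over its successful runs, of the products of the labels. By Kleene's theorem, the sets so defined are exactly those built from the labels and $\emptyset$ by union, product and star.

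**Theorem 5.1** (Ésik and Okawa [7])

1. *The BCFLs of scattered words are the languages obtainable from the singletons $\{a\}$, $a\in A$, by substitution into ordinary context-free languages, the operation $K\times K'$, union, product and star of sets of pairs, and the operation $U^\omega$.*
2. *The BCFLs of well-ordered words are the languages obtainable from these singletons by substitution into ordinary context-free languages and the operation $K^\omega$.*

*Proof.* The operations in each list preserve the respective order property. To substitute BCFLs into a context-free language, take the disjoint union of the grammars and replace the terminals of the outer grammar by the appropriate start symbols. No outer nonterminal is designated, so the outer part of a proper tree is finite.

Next let $U$ be defined by an automaton whose labels are sets $K\times K'$, with $K,K'$ generated by disjoint BCFGs with start symbols $S_K,S_{K'}$. Add the states as undesignated nonterminals, with a rule $q\to S_Kq'S_{K'}$ for each transition from $q$ to $q'$ labeled $K\times K'$. Add a designated start symbol $D$, with rules $D\to q$ for initial $q$ and $q\to D$ for final $q$. This BCFG generates $U^\omega$. Thus every obtainable language is a BCFL.

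Conversely, let $L$ be a BCFL of scattered words. Since $\emptyset$ is context-free, we may assume $L\neq\emptyset$. By Section 4, $L=L(G')$ for a grammar $G'$ as in Theorem 4.1. Discard the nonterminals that occur in no proper tree with root $S_n$, together with the rules that mention them. We show by induction on $k$ that each remaining $L'(X_k)$ is obtainable. For $k=-1$ it is the context-free language $\{\epsilon\}$.

Let $k\ge0$, and let $D$ be a designated symbol of level $k$. View the rules (d) of level $k$ as transitions between bracketed symbols, labeled $L'(p_{k-1})\times L'(q_{k-1})$, where $L'$ is extended to finite words by products. These labels are obtainable by the induction hypothesis. Let $U$ be the set of pairs defined by the nonempty runs from $D$ to $D$. As seen in the proof of $(*)$, an infinite bracketed path from $D$ is accepted iff it returns to $D$ infinitely often. Hence $L'(D)=U^\omega$ is obtainable.

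A proper tree with root $X_k$ becomes finite when cut at its bracketed vertices. So $L'(X_k)$ results from substituting the languages $L'(D)$ and $\{a\}$ into the ordinary context-free language generated from $X_k$ by (a)–(c), with the symbols $D$ treated as terminals. This proves part 1.

If $L$ consists of well-ordered words, so does each $L'(D)$. For $(u,v)\in U$ it contains $(uu\cdots)(\cdots vv)$, which forces $v=\epsilon$. Hence $L'(D)=K^\omega$, where $K$ is the first projection of $U$. As no transition label is empty, $K$ results from substituting the languages $L'(p_{k-1})$ into the regular language of nonempty runs from $D$ to $D$. The same induction now proves part 2. $\square$

## 6 An application

We finish by recovering Theorem 4.1 of [7]. A nonterminal $X$ of an MCFG is *reproductive* [5] if, when nonterminal leaves are allowed, some proper tree with root $X$ has infinitely many leaves labeled $X$.

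**Corollary 6.1** *If an MCFG $G$ has $n$ nonterminals, none of them reproductive, then $L(G)\subseteq W_n$ and $L(G)$ is a BCFL.*

*Proof.* We show by induction on $k\geq 0$ that a proper tree containing at most $k$ distinct nonterminals has frontier in $W_k$. If the tree has an infinite path, its root label $X$ is a nonterminal. Only finitely many side trees of this path contain $X$, since otherwise cutting at one such vertex in each would show that $X$ is reproductive. The other side trees have frontier in $W_{k-1}$ by the induction hypothesis, so Lemma 3.1 applies. Thus $L(G)\subseteq W_n$, and $L(G)$ is a BCFL by our Theorem 4.1. $\square$
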